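# A short proof of the Cutkosky–Kurano theorem on the regularity of symbolic powers of fat points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky and Kurano proved that the regularity of the symbolic powers of a fat point ideal in a weighted projective plane is linear up to a bounded error. Under further hypotheses they proved that the error is eventually periodic. We prove both statements from textbook facts, with an explicit and sharp bound for the error. The proof rests on one containment of ideals, one exact sequence and the binomial series.

## 1. The theorem

Let $K$ be an algebraically closed field. Grade $S=K[x,y,z]$ by pairwise coprime positive weights $a,b,c$, and put
$$\mathfrak m=(x,y,z),\qquad \mathbb P=\operatorname{Proj}S,\qquad N=abc,\qquad w=a+b+c.$$
The regularity of a finitely generated graded module $M$ is $\operatorname{reg}M=\max\{i+n: H^i_{\mathfrak m}(M)_n\ne0\}$.

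Let $P_1,\dots,P_r$ be distinct nonsingular points of $\mathbb P$, with homogeneous primes $\mathfrak p_i$, and let $e_1,\dots,e_r$ be positive integers. Put
$$I=\bigcap\mathfrak p_i^{e_i},\qquad I^{(m)}=(I^m)^{\rm sat}=\bigcap \mathfrak p_i^{(me_i)},\qquad u=\sum e_i^2 .$$
Let $\pi:X\to\mathbb P$ be the blow-up of the points, with exceptional curves $E_i$. Let $E=\sum e_iE_i$, and let $A$ be the pullback of the class of $\mathcal O_{\mathbb P}(1)$. The $s$-invariant of $I$ is
$$s=\inf\{t: tA-E\text{ is ample}\}=\min\{t:tA-E\text{ is nef}\}.$$
Since $0\le(sA-E)^2=s^2/N-u$, we have $s\ge\sqrt{Nu}$. Set $\sigma(m)=\operatorname{reg}I^{(m)}-\lfloor sm\rfloor$.

**Theorem.**

**(A)** *The function $\sigma$ is bounded. More precisely, for all $m\ge1$,*
$$sm+3-w\ \le\ \operatorname{reg}I^{(m)}\ \le\ s(m+1)+2-w .$$

**(B)** *Suppose that $s>\sqrt{Nu}$. Then $s$ is rational. If moreover $K$ has characteristic zero or is the algebraic closure of a finite field, then $\sigma$ is eventually periodic.*

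Both inequalities in (A) are equalities for one reduced point of $\mathbb P^2$. The hypothesis on $K$ in (B) cannot be dropped [CHT, Example 4.4].

### Earlier proofs

Apart from the explicit constants, this is the main result of Cutkosky and Kurano [CK, Theorems 4.3, 4.6 and 4.7]. It refines the formula $\lim \operatorname{reg}I^{(m)}/m=s$ of Cutkosky, Ein and Lazarsfeld [CEL].

In [CK], the upper bound comes from Fujita's vanishing theorem, and the lower bound from a Riemann–Roch computation in two cases. For periodicity, the problem is moved to a resolution of singularities of $X$, using Mumford's pullback and Sakai's projection formula. Two results of Cutkosky and Srinivas are then quoted: [CS, Proposition 13] reduces the problem to a curve, and [CS, Theorem 8] gives periodicity on that curve. The latter rests on the Picard scheme of a nonreduced curve and on a $p$-adic theorem about cyclic subgroups of commutative algebraic groups.

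Niu [N] proved boundedness for every ideal sheaf on ordinary projective space in characteristic zero. His short argument for the lower bound, which he credits to Schnell and [CEL], is the one used here. His upper bound still uses Fujita's theorem. I know of no proof of the periodicity statement other than that of [CK].

### What is new

The contribution is a simpler proof, together with the constants in (A).

1. The upper bound follows by comparing a symbolic power with a Frobenius power. Serre vanishing suffices in place of Fujita vanishing.
2. Part (A) itself supplies the vanishing needed to restrict to a curve. This takes one exact sequence on $X$, with no resolution of singularities and no Riemann–Roch on surfaces.
3. Periodicity on the curve is proved by expanding the powers of a single transition function in a binomial series. Picard schemes and algebraic groups do not appear.

No result of [CK], [CS], [CEL] or [N] is assumed.

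The techniques have precedents. Frobenius powers are compared with symbolic powers by Hochster and Huneke [HH], and are applied to Seshadri constants by Mustață and Schwede [MS] and Murayama [Mu]. The rationality argument is essentially that of [CK]. The $p$-adic method is that of Skolem, Mahler and Lech [L], which also underlies [CS]. It is applied to other homological invariants in [BSS] and [Ka].

## 2. Regularity as a syzygy degree

Let $J\subset S$ be a saturated homogeneous ideal with $\dim S/J=1$. By the Auslander–Buchsbaum formula, its minimal graded free resolution has the form
$$0\to F_1\to F_0\to J\to0 .$$
Let $\rho(J)$ be the largest degree of a basis element of $F_1$.

**Lemma 1.**

1. *$J$ is generated in degrees at most $\rho(J)-1$.*
2. *The top nonzero degree of $H^2_{\mathfrak m}(J)$ is $\rho(J)-w$, and $\operatorname{reg}J=\rho(J)+2-w$.*
3. *If $J\subseteq J'$ are two such ideals, then $\rho(J)\ge\rho(J')$.*
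4. *If $\operatorname{char}K=p>0$ and $q$ is a power of $p$, then $J^{[q]}=(f^q:f\in J)$ is saturated and $\rho(J^{[q]})=q\rho(J)$.*

*Proof.* (1) The ideal $J$ is not principal, so each minimal generator occurs in a Koszul relation. Hence it occurs in a minimal syzygy, where its coefficient has positive degree.

(2) We have $H^2_{\mathfrak m}(J)=\ker\big(H^3_{\mathfrak m}(F_1)\to H^3_{\mathfrak m}(F_0)\big)$. Since $H^3_{\mathfrak m}(S)$ has top degree $-w$, the source has top degree $\rho(J)-w$. By (1), the target vanishes in that degree. The only other nonzero local cohomology of $J$ is $H^3_{\mathfrak m}(J)=H^3_{\mathfrak m}(S)$, which contributes $3-w\le\rho(J)+2-w$ to the regularity.

(3) Since $\dim J'/J\le1$, the map $H^2_{\mathfrak m}(J)\to H^2_{\mathfrak m}(J')$ is onto. Apply (2).

(4) Frobenius is flat on $S$. So raising all matrix entries to the $q$-th power turns the minimal resolution of $J$ into that of $J^{[q]}$. It still has length one, and all degrees are multiplied by $q$. ∎

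Write $\rho(m)=\rho(I^{(m)})$. This function is nondecreasing, and (A) is equivalent to
$$sm+1\ \le\ \rho(m)\ \le\ s(m+1). \tag{$*$}$$

We recall some standard facts about $\mathbb P$. If $N\mid n$, then $\mathcal O_{\mathbb P}(n)$ is invertible and $\mathcal O_{\mathbb P}(n)\otimes\mathcal O_{\mathbb P}(n')=\mathcal O_{\mathbb P}(n+n')$. The nonsingular points are those where the weights of the nonzero coordinates have gcd $1$. Near such a point, a Laurent monomial of degree one trivializes $\mathcal O_{\mathbb P}(1)$ and makes the punctured affine cone a product with $\mathbb G_m$.

Put $\mathcal I=\widetilde I$ and $\mathcal O(nA-mE)=\pi^*\mathcal O_{\mathbb P}(n)\otimes\mathcal O_X(-mE)$. Because $\pi$ blows up nonsingular points, this sheaf is torsion free, and for $m\ge0$ it has the same cohomology as $\mathcal I^m(n)$. In particular,
$$H^2(X,\mathcal O(nA-mE))=H^2(\mathbb P,\mathcal O_{\mathbb P}(n))=0\qquad\text{for }n>-w. \tag{1}$$
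Similarly,
$$H^1(X,\mathcal O(nA-mE))=H^2_{\mathfrak m}(I^{(m)})_n=\operatorname{coker}\Big(S_n\to H^0\big((\mathcal O_{\mathbb P}/\mathcal I^m)(n)\big)\Big).$$
Let $h(m,n)$ be the dimension of this space. Thus $\rho(m)-w$ is the largest $n$ with $h(m,n)\ne0$.

A general linear combination of $x^{bc},y^{ac},z^{ab}$ vanishes at no $P_i$. Multiplying by it shows that
$$h(m,n)=0\ \Longrightarrow\ h(m,n+N)=0. \tag{2}$$

Finally, choose coordinates $Q_i\in K^3$ for $P_i$. A form lies in $I^{(m)}$ exactly when, for each $i$, its Taylor coefficients of order less than $me_i$ at $Q_i$ vanish. Hence
$$h(m,n)=\sum_i\binom{me_i+1}{2}-\operatorname{rank}\Theta_{m,n}, \tag{3}$$
where the matrix $\Theta_{m,n}$ lists these coefficients for the monomials of degree $n$. Its entries are integer polynomials in the coordinates of the $Q_i$.

## 3. Proof of (A)

**The lower bound.** A minimal generator of $I^{(m)}$ of degree $d$ defines an effective divisor in the class $dA-mE$. These divisors have no common point, since $\mathcal I^m\mathcal O_X=\mathcal O_X(-mE)$. So every integral curve in $X$ has nonnegative intersection with one of them. As $d\le\rho(m)-1$ and $A$ is nef, the class $(\rho(m)-1)A-mE$ is nef. Thus $\rho(m)\ge sm+1$.

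**The limit.** Take positive integers $\alpha,\beta$ with $N\mid\alpha$ and $\alpha/\beta>s$, so that $\alpha A-\beta E$ is ample. By Serre vanishing, $h(j\beta,j\alpha+i)=0$ for $0\le i<N$ and $j\gg0$. By (2), $\rho(j\beta)<j\alpha+w$. Since $\rho$ is nondecreasing, $\limsup\rho(m)/m\le\alpha/\beta$. With the lower bound, this gives
$$\lim_{m\to\infty}\rho(m)/m=s. \tag{4}$$

**The upper bound in characteristic $p$.** For every power $q$ of $p$, we claim that
$$I^{(q(m+1))}\subseteq\big(I^{(m)}\big)^{[q]}. \tag{5}$$
The right side is saturated, so its associated primes are the $\mathfrak p_i$. It therefore suffices to check (5) in each regular local ring $S_{\mathfrak p_i}$, whose maximal ideal has two generators $\xi,\eta$. If $\mu+\nu\ge q(m+1)e_i$, then
$$\lfloor\mu/q\rfloor+\lfloor\nu/q\rfloor\ge(m+1)e_i-1\ge me_i .$$
So $\xi^\mu\eta^\nu\in\big((\xi,\eta)^{me_i}\big)^{[q]}$, proving (5).

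Lemma 1(3) and (4) now give $q\rho(m)\le\rho(q(m+1))$. Divide by $q$ and let $q\to\infty$. By (4), $\rho(m)\le s(m+1)$.

**The upper bound in characteristic $0$.** Fix $m,m'\ge1$. By (2) and (3), the values $\rho(m)$ and $\rho(m')$ are determined by the ranks of finitely many matrices $\Theta$. These ranks, and the fact that the points are distinct and nonsingular, are guaranteed by the vanishing or nonvanishing of finitely many integer polynomials in the coordinates of the $Q_i$.

Take the subring of $K$ generated by the coordinates and the inverses of the nonzero values of these polynomials, and reduce modulo a maximal ideal. The residue field is finite. We obtain a configuration over some $\overline{\mathbb F}_p$ with the same $\rho(m)$ and $\rho(m')$. If $s'$ is its $s$-invariant, then $(*)$ in characteristic $p$ gives
$$\frac{\rho(m)}{m+1}\le s'\le\frac{\rho(m')}{m'} .$$
The inequality between the outer terms thus holds over $K$ for all $m,m'$. Let $m'\to\infty$ and use (4). ∎

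## 4. Proof of (B)

We use the following statement, which is proved in Section 5.

**Proposition 2.** *Let $K$ have characteristic zero or be $\overline{\mathbb F}_p$. Let $C$ be a projective $K$-scheme of dimension at most one, $\mathcal F$ a coherent sheaf on $C$, and $L$ a nef line bundle on $C$. Then $j\mapsto h^1(C,\mathcal F\otimes L^j)$ is eventually periodic.*

Assume $s>\sqrt{Nu}$. We have $\dim S_d=d^2/(2N)+O(d)$, while membership in $I^{(k)}$ imposes at most $uk^2/2+O(k)$ linear conditions. Take $k$ large and $d/k$ close to a fixed number strictly between $\sqrt{Nu}$ and $s$. We find a nonzero form in $I^{(k)}$ of degree $d$, with
$$N\mid d,\qquad d\le s(k-1).$$
It defines an effective Cartier divisor $C\sim dA-kE$ on $X$.

**Rationality.** Suppose that $sA-E$ is positive on every component of $C$. Then so is $tA-E$ for some $t$ with $d/k<t<s$. This class equals $\frac1kC+(t-\frac dk)A$, so it is also nonnegative on all other integral curves. Hence it is nef, contradicting $t<s$.

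So $s(A\cdot\Gamma)=E\cdot\Gamma$ for some component $\Gamma$ of $C$. Here $A\cdot\Gamma\neq0$, because $(s+1)A-E$ is ample. Thus $s$ is rational.

**Restriction to $C$.** Let $m>k$ and $n+w>sm$. Consider
$$0\to\mathcal O\big((n-d)A-(m-k)E\big)\to\mathcal O(nA-mE)\to\mathcal O(nA-mE)|_C\to0 .$$
By the choice of $d$ and by $(*)$,
$$n-d+w>s(m-k+1)\ge\rho(m-k)>0 .$$
So $H^1$ of the first sheaf vanishes, and by (1) so does $H^2$. Therefore
$$h(m,n)=h^1\big(C,\mathcal O(nA-mE)|_C\big). \tag{6}$$

**Periodicity.** Write $s=\alpha/\beta$ with positive integers $\alpha,\beta$ and $N\mid\alpha$. The line bundle $L=\mathcal O(\alpha A-\beta E)|_C$ is nef. Fix $m>k$, and let $\Sigma$ be the finite set of integers $n$ with $sm<n+w\le s(m+1)$.

By $(*)$, for each $j\ge0$ we can write
$$\rho(m+j\beta)-w=n_j+j\alpha\qquad\text{with }n_j\in\Sigma .$$
By (6), $n_j$ is the largest $n\in\Sigma$ such that
$$h^1\big(C,\mathcal O(nA-mE)|_C\otimes L^j\big)\ne0 .$$
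Proposition 2 shows that $n_j$ is eventually periodic in $j$. Hence so is $\sigma(m+j\beta)=n_j+2-\lfloor sm\rfloor$. Taking $m=k+1,\dots,k+\beta$ proves (B). ∎

## 5. Periodicity on a curve

The following fact is classical (compare [A]). We include a proof.

**Lemma 3.** *Let $C$ be a projective scheme of dimension at most one over a finite field. If a line bundle $L$ has degree zero on every integral curve in $C$, then some positive power of $L$ is trivial.*

*Proof.* First let $C$ be reduced. The degree zero class group of a smooth projective curve over a finite field is finite. So, after replacing $L$ by a power, its pullback to the normalization has a nowhere vanishing section $\lambda$.

At each of the finitely many singular points $P$, write $\lambda$ as a local generator of $L$ times a unit $v$ of the normalization $\widetilde{\mathcal O}_P$. The quotient of $\widetilde{\mathcal O}_P$ by the conductor is finite. So a power of $v$ is $1$ modulo the conductor, and is therefore a unit of $\mathcal O_P$. Thus a power of $\lambda$ trivializes a power of $L$.

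In general, the reduced case shows that a power of $L$ has transition functions of the form $1+\text{nilpotent}$. Raising these to a large power of the characteristic makes them $1$. ∎

*Proof of Proposition 2.*

**Step 1: reduction to degree zero.** Let $\mathcal J$ be the ideal sheaf of the union of the curves in $C$ on which $L$ has degree zero. For large $l$, the sheaf $\mathcal J^l\mathcal F$ vanishes at their generic points, so $L$ is ample on its support. By Serre vanishing,
$$H^1(\mathcal F\otimes L^j)=H^1\big((\mathcal F/\mathcal J^l\mathcal F)\otimes L^j\big)\qquad\text{for }j\gg0.$$
Replacing $C$ by $V(\mathcal J^l)$, we may assume that $L$ has degree zero on every curve in $C$.

If $K=\overline{\mathbb F}_p$, the data are defined over a finite field, and Lemma 3 finishes the proof. From now on let $\operatorname{char}K=0$.

**Step 2: a $p$-adic model.** Spread out $C$, $\mathcal F$, $L$ and the reduced components of $C$ over a finitely generated subring $R\subset K$. After inverting an element of $R$, the models of the components cover the model of $C$ and are flat with geometrically integral fibres [EGA, 6.9.1 and 9.7.7]. Degrees are constant in flat families, so $L$ has degree zero on every curve in every fibre.

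By Noether normalization, after inverting an integer $D$ the ring $R$ is finite over a polynomial subring over $\mathbb Z[1/D]$. Choose an odd prime $p\nmid D$, and send the variables to algebraically independent elements of $\mathbb Z_p$. This extends to an embedding of $R$ in the ring of integers $W$ of a finite extension of $\mathbb Q_p$.

Let $Y$ be the resulting projective $W$-scheme, and put $H_j=H^1(Y,\mathcal F\otimes L^j)$. This is a finitely generated $W$-module. By flat base change, its rank is $h^1(C,\mathcal F\otimes L^j)$.

By Lemma 3, some power $L^l$ is trivial on $Y_1=Y\otimes_W W/p$. Treat each residue class of $j$ modulo $l$ separately, replacing $(\mathcal F,L)$ by $(\mathcal F\otimes L^i,L^l)$. It then suffices to prove:

> *If $L$ is trivial on $Y_1$, then $\operatorname{rank}H_j$ is constant for $j\gg0$.*

**Step 3: the binomial series.** Since $\dim Y_1\le1$, there are two hypersurface sections of $Y$ with no common point on $Y_1$. Let $U,V$ be their affine complements. Lift a trivializing section of $L|_{Y_1}$ to $U$ and to $V$, and delete from each the zero locus of the lift. The new $U$ and $V$ are affine. They still cover $Y_1$, and hence cover $Y$ by properness.

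Now $L$ is trivial on $U$ and $V$, with transition function $g=1+p\gamma$ for some $\gamma\in\mathcal O_Y(U\cap V)$. By Čech cohomology, $H_j$ is the cokernel of
$$\mathcal F(U)\oplus\mathcal F(V)\to\mathcal F(U\cap V),\qquad(\phi,\psi)\mapsto\phi-g^j\psi. \tag{7}$$
For a variable $T$, put
$$g^T=\sum_{i\ge0}\frac{p^i}{i!}\,T(T-1)\cdots(T-i+1)\,\gamma^i .$$
As $p$ is odd, $v_p(p^i/i!)\ge i/2$. So $g^T$ is a polynomial in $T$ modulo each $p^\nu$, and $g^T\equiv1\pmod p$. At an integer $T=j\ge0$ it equals $g^j$.

Tensor the modules in (7) over $W$ with $\Lambda_\nu=(W/p^\nu)[T]$, replace $g^j$ by $g^T$, and call the cokernel $M_\nu$. Cokernels commute with quotients, so
$$M_{\nu+1}/p^\nu M_{\nu+1}=M_\nu,\qquad M_1=H_0\otimes_W\Lambda_1,\qquad M_\nu/(T-j)M_\nu=H_j/p^\nu H_j. \tag{8}$$

Let $\Lambda=\varprojlim\Lambda_\nu$, the noetherian ring of power series over $W$ whose coefficients tend to zero. The first two identities and Nakayama's lemma show that each $M_\nu$ is finitely generated. By the standard theorem on adic inverse systems [H, II.9.3A], $M=\varprojlim M_\nu$ is then a finitely generated $\Lambda$-module with $M/p^\nu M=M_\nu$. Write $M$ as the cokernel of a finite matrix $\Phi(T)$ over $\Lambda$.

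By the third identity in (8), the finitely generated $W$-modules $\operatorname{coker}\Phi(j)$ and $H_j$ are isomorphic modulo every $p^\nu$. Hence they have the same rank.

Finally, a nonzero element of $\Lambda$ has only finitely many zeros in $W$ (Strassmann's theorem). Indeed, after division by a power of the uniformizer, it reduces to a nonzero polynomial over the residue field. Each zero splits off a monic linear factor, so the degree of that polynomial bounds the number of zeros.

Apply this to the nonzero minors of $\Phi(T)$. The rank of $\Phi(j)$, and therefore that of $H_j$, is constant for all but finitely many $j$. ∎

**Remark.** The applications [CK, Corollaries 4.8 and 4.9] follow at once. If an effective divisor in a class $dA-kE$ with $d,k>0$ has negative square, then intersecting it with $sA-E$ gives $s\ge Nuk/d>\sqrt{Nu}$, so (B) applies. For the prime of a monomial space curve, the only point is $(1:1:1)$. By (3) and (4), $\rho$ and $s$ then depend on $K$ only through its characteristic, so the hypothesis on $K$ is unnecessary.
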